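\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,eucal,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{observation}[equation]{Observation}

\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\Spc}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
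\newcommand{\ZZ}{\mathcal Z}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\RTop}{\operatorname{Top}^{\operatorname{R}}_\infty}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Proper morphisms of $\infty$-topoi via cell attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martini and Wolf proved that a geometric morphism of $\infty$-topoi is proper precisely when it commutes with internally filtered colimits. We give a simpler proof. Its main step shows that attaching a cell along a map which is inverted by a left exact localisation of the base amounts to reindexing an internal filtered colimit along a functor which that localisation also inverts. The theorem then follows from the small object argument, without a formula for sheafification and without any previously known case of proper base change.
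\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Properness and compactness}
A family of compact spaces can be recognised in two ways in topos theory. One can ask that its direct image functor be compatible with base change, or that it commute with filtered colimits. The first condition is Lurie's \emph{properness}~\cite[Definition~7.3.1.4]{HTT}. The second is called \emph{compactness} in~\cite{MW23}, where it is imposed for filtered $\infty$-categories internal to the base $\infty$-topos and to its slices. Both definitions are recalled in \S~\ref{sec:compact}.

Compactness is usually easier to verify, since it does not refer to pullbacks of $\infty$-topoi. Such pullbacks are formed by imposing relations, and the difficulty in comparing the two conditions is to control what a direct image functor, which is a right adjoint, does to this process.

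\subsection*{Main results}
The purpose of this paper is to give a simpler proof of the following theorem.

\begin{introthm}[Martini--Wolf {\cite[Theorem~3.1.8]{MW23}}]\label{thm:A}
Properness and compactness are equivalent for every geometric morphism $p_*\colon\XX\to\BB$ of $\infty$-topoi.
\end{introthm}

The essential case is base change along a subtopos $j_*\colon\ZZ\hookrightarrow\BB$. Let $u\colon\I J\to\I I$ be a functor between filtered $\BB$-categories which $j^*$ turns into an equivalence. Every $\I I$-indexed diagram $F$ in $\XX$ gives a map $\colim_{\I J}Fu\to\colim_{\I I}F$, and we call maps of this form \emph{reindexing maps}. If $p_*$ is compact, it carries reindexing maps to reindexing maps, and in $\BB$ these are inverted by $j^*$. Base change along $j_*$ is therefore a consequence of the next result, in which compactness plays no role.

\begin{introthm}\label{thm:B}
Let $p_*\colon\XX\to\BB$ be any geometric morphism. For every $X\in\XX$, the reflection of $X$ into the subtopos $\ZZ\times_\BB\XX\subset\XX$ is a transfinite composite of reindexing maps.
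\end{introthm}

Here is the idea. The small object argument builds the reflection by attaching cells along maps $s\colon U\to V$ that $j^*$ inverts. Internally to $\BB$, the arrow $s$ is the filtered colimit of all arrows of finite spaces that map to it. Thus a cell of shape $s$ is a filtered colimit of cells of finite shape. If we use only the finite arrows that map to $\id_U$, we attach a cell of shape $\id_U$, which changes nothing. The two indexing categories are built from $s$ and from $\id_U$ by finite limits and colimits, so they agree after applying $j^*$.

\subsection*{Earlier work}
For $1$-topoi, Theorem~\ref{thm:A} goes back to Lindgren~\cite{Lin}; see also~\cite{MV} and~\cite[\S~C3.4]{Joh}. The $\infty$-categorical statement was anticipated in~\cite[Remark~7.3.1.5]{HTT}. The only earlier proof that we know of is the one in~\cite{MW23}, to which later papers such as~\cite{Aok,Leh} refer.

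We keep the formal outer steps of that proof, whose strategy is adapted from~\cite{Joh}: the implication from properness to compactness, the reduction to subtopoi through relative presheaf topoi, and a final pasting argument. We replace its core,~\cite[\S\S~3.2--3.3]{MW23}. There, sheafification is expressed by an iterated internal plus construction~\cite[\S~3.2.10]{MW22}, and this formula has to be transported along $p^*$. To do so, Martini and Wolf use a toposic cone to factor $p_*$ into a closed immersion and a locally contractible morphism. They treat the first factor with Lurie's theorem that closed immersions are proper, and the second with the theory of locally contractible morphisms. None of these ingredients is needed here. Besides standard facts from~\cite{HTT} and the straightening of left fibrations, we quote only Theorem~\ref{thm:presheaves}, which concerns arbitrary geometric morphisms and is also used in~\cite{MW23}.

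The idea of controlling all pushouts of the generating relations was suggested by proofs of Tychonoff's theorem for locales~\cite{JV,Coq}, where a relation is tested after forming its join with an arbitrary open. Our argument also reproves, in a few lines, the description of the pullback of a subtopos by local objects. That description follows from the work of Anel, Biedermann, Finster and Joyal~\cite{ABFJ}, and an approach to it through a small object argument is due to Anel and Leena Subramaniam~\cite{AL}.

\subsection*{Outline of contents}
Chapter~\ref{sec:recollection} sets up internal diagrams in terms of simplicial objects. In \S~\ref{sec:compact} we recall the two definitions and deal with the formal steps. The new argument, the proof of Theorem~\ref{thm:B}, occupies \S~\ref{sec:cells}. We deduce Theorem~\ref{thm:A} in \S~\ref{sec:proof}.

\section{Recollection of $\BB$-category theory}\label{sec:recollection}

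We write $\Spc$ for the $\infty$-category of spaces and $\RTop$ for that of $\infty$-topoi and geometric morphisms. The left adjoint of a geometric morphism is called an \emph{algebraic morphism}. Throughout, $p_*\colon\XX\to\BB$ is a geometric morphism.

\subsection{Diagrams and colimits}
A \emph{$\BB$-category} is a complete Segal object $\I I$ in $\BB$. A \emph{left fibration} over $\I I$ is a map of simplicial objects $F\to\I I$ for which the maps $F_n\to F_0\times_{\I I_0}\I I_n$ given by the initial vertex are equivalences. Both notions are defined by finite limits, so they are preserved by applying $p^*$ or $p_*$ levelwise.

We denote by $\XX^{\I I}$ the $\infty$-category of left fibrations over $p^*\I I$, and refer to its objects as \emph{$\I I$-indexed diagrams} in $\XX$. Limits and colimits in $\XX^{\I I}$ are computed levelwise over $p^*\I I$. We use three operations.
\begin{enumerate}
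\item The constant diagram functor $\diag\colon\XX\to\XX^{\I I}$ sends $X$ to $X\times p^*\I I$. It has a right adjoint $\lim$ and a left adjoint $\colim$. The latter is the geometric realisation $F\mapsto|F|$.
\item A functor $u\colon\I J\to\I I$ induces the restriction $u^*F=F\times_{p^*\I I}p^*\I J$, together with a map $|u^*F|\to|F|$.
\item The levelwise functor $p^*\colon\BB^{\I I}\to\XX^{\I I}$ has the right adjoint $p_*^{\I I}F=p_*F\times_{p_*p^*\I I}\I I$.
\end{enumerate}
Since $p_*$ preserves limits, the canonical maps
\begin{equation}\label{eq:restriction}
\diag p_*\to p_*^{\I I}\diag\qquad\text{and}\qquad u^*p_*^{\I I}\to p_*^{\I J}u^*
\end{equation}
are equivalences. The mate of the first is the comparison map
\begin{equation}\label{eq:theta}
\theta\colon|p_*^{\I I}F|\longrightarrow p_*|F|
\end{equation}
induced by $p_*^{\I I}F\to p_*F\to p_*|F|$. It is natural in $F$ and compatible with the maps in~(2). We say that $p_*$ \emph{preserves $\I I$-indexed colimits} if $\theta$ is invertible for all $F\in\XX^{\I I}$.

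\begin{remark}\label{rem:dictionary}
Let $\Omega_\XX$ be the universe of $\XX$, so that $p_*\Omega_\XX$ is the sheaf $A\mapsto\XX_{/p^*A}$ on $\BB$. Straightening~\cite[\S\S~4.5--4.6]{Mar} gives $\XX^{\I I}\simeq\Fun_\BB(\I I,p_*\Omega_\XX)$. The internal global sections functor $\Gamma=\map(1,-)\colon p_*\Omega_\XX\to\Omega_\BB$ classifies the image under $p_*$ of the universal left fibration of $\XX$. Hence $p_*^{\I I}$ is postcomposition with $\Gamma$, and $\theta$ is the usual colimit comparison map for $\Gamma$. If $\I I$ is constant with value $\II$, then $\XX^{\I I}\simeq\Fun(\II,\XX)$ and $\theta$ is the comparison map for ordinary $\II$-indexed colimits.
\end{remark}

\subsection{Relative presheaf topoi}
The following are the relative forms of two basic facts: every $\infty$-topos embeds into a presheaf $\infty$-topos, and the product of $\XX$ with $\PSh(\EE)$ is $\Fun(\EE^{\mathrm{op}},\XX)$.

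\begin{theorem}[{\cite[Example~3.2.7.5, Theorems~3.2.3.1 and~3.2.5.1]{MW22}}]\label{thm:presheaves}\leavevmode
\begin{enumerate}
\item For every $\BB$-category $\I C$, the following square is a pullback in $\RTop$:
\[\begin{tikzcd}
\XX^{\I C}\arrow[r,"\lim"]\arrow[d,"p_*^{\I C}"'] & \XX\arrow[d,"p_*"]\\
\BB^{\I C}\arrow[r,"\lim"] & \BB.
\end{tikzcd}\]
\item Every geometric morphism $\ZZ\to\BB$ is the composite of a fully faithful geometric morphism $\ZZ\hookrightarrow\BB^{\I C}$ and $\lim\colon\BB^{\I C}\to\BB$, for some $\BB$-category $\I C$.
\end{enumerate}
\end{theorem}

\subsection{Filtered $\BB$-categories}
\begin{definition}\label{def:filtered}
A $\BB$-category $\I I$ is \emph{filtered} if $\colim\colon\BB^{\I I}\to\BB$ preserves finite limits.
\end{definition}

In this case $|\I I|\simeq1$, so that $\diag$ is a fully faithful geometric morphism. In~\cite{MW23} the condition is imposed on every slice of $\BB$. This makes no difference, by the following lemma applied to $\BB_{/A}\to\BB$.

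\begin{lemma}\label{lem:filtered}
If $\I I$ is a filtered $\BB$-category, then $p^*\I I$ is a filtered $\XX$-category, and both squares in
\[\begin{tikzcd}
\XX\arrow[r,"\diag"]\arrow[d,"p_*"'] & \XX^{\I I}\arrow[r,"\lim"]\arrow[d,"p_*^{\I I}"] & \XX\arrow[d,"p_*"]\\
\BB\arrow[r,"\diag"] & \BB^{\I I}\arrow[r,"\lim"] & \BB
\end{tikzcd}\]
are pullbacks in $\RTop$.
\end{lemma}
\begin{proof}
Write $\Fun^*$ for $\infty$-categories of algebraic morphisms. Testing the universal property in Theorem~\ref{thm:presheaves}(1) against the $\infty$-topoi $\Fun(\Delta^n,\YY)$ gives
\[
\Fun^*(\XX^{\I I},\YY)\simeq\Fun^*(\XX,\YY)\times_{\Fun^*(\BB,\YY)}\Fun^*(\BB^{\I I},\YY).
\]
So the pair $(\id_\XX,p^*\colim)$ defines an algebraic morphism $c\colon\XX^{\I I}\to\XX$ with $c\diag\simeq\id$. Let $\eta\colon\id\to\diag\colim$ be the unit on $\BB^{\I I}$. By the triangle identity, the pair $(\id_{\diag},p^*\eta)$ defines a transformation $\eta'\colon\id\to\diag c$ on $\XX^{\I I}$. Then $\eta'\diag$ is invertible by construction. So is $c\eta'$, since its two components are the identity and $p^*\colim\eta$.

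As $|p^*\I I|\simeq1$, the functor $\diag\colon\XX\to\XX^{\I I}$ is fully faithful. Thus $c$ is its left adjoint by~\cite[Proposition~5.2.7.4]{HTT}, and $\colim\simeq c$ preserves finite limits. Finally, the right square is a pullback and both horizontal composites are equivalences, so the left square is a pullback too.
\end{proof}

\begin{example}\label{ex:filtered}
A presheaf of filtered $\infty$-categories on a small $\infty$-category $\EE$ is a filtered $\PSh(\EE)$-category. Indeed, realisations and finite limits are computed objectwise, and filtered colimits of spaces commute with finite limits. By Lemma~\ref{lem:filtered}, its image under any algebraic morphism $\PSh(\EE)\to\BB$ is filtered. In particular, the constant $\BB$-category on a filtered $\infty$-category is filtered.
\end{example}

\section{Proper geometric morphisms}

\subsection{Proper and compact morphisms}\label{sec:compact}
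\begin{definition}[{\cite[Definition~7.3.1.4]{HTT}}]
The morphism $p_*$ is \emph{proper} if, whenever both squares in
\begin{equation}\label{eq:proper}
\begin{tikzcd}
\WW'\arrow[r,"g'_*"]\arrow[d,"q'_*"'] & \WW\arrow[r,"g_*"]\arrow[d,"q_*"] & \XX\arrow[d,"p_*"]\\
\ZZ'\arrow[r,"f'_*"] & \ZZ\arrow[r,"f_*"] & \BB
\end{tikzcd}
\end{equation}
are pullbacks in $\RTop$, the left one is \emph{left adjointable}, meaning that its mate $f'^*q_*\to q'_*g'^*$ is invertible.
\end{definition}

For $A\in\BB$, let $p_{A*}\colon\XX_{/p^*A}\to\BB_{/A}$ be the geometric morphism $X\mapsto p_*X\times_{p_*p^*A}A$. It is the pullback of $p_*$ along $\BB_{/A}\to\BB$~\cite[Remark~6.3.5.8]{HTT}.

\begin{definition}[{\cite[Definition~3.1.1]{MW23}}]
The morphism $p_*$ is \emph{compact} if $p_{A*}$ preserves $\I I$-indexed colimits for every $A\in\BB$ and every filtered $\BB_{/A}$-category $\I I$.
\end{definition}

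By Remark~\ref{rem:dictionary}, applied in each slice, this says exactly that $\Gamma\colon p_*\Omega_\XX\to\Omega_\BB$ is cocontinuous for the internal class of filtered categories, which is the wording of~\cite{MW23}. By Example~\ref{ex:filtered}, a compact morphism preserves ordinary filtered colimits.

The next two lemmas are formal, and their proofs follow~\cite[Lemma~3.1.9 and Corollary~3.4.4]{MW23}.

\begin{lemma}\label{lem:easy}
Proper morphisms are compact.
\end{lemma}
\begin{proof}
Pullbacks of proper morphisms are proper, so we may assume $A=1$. The mate of the left square in Lemma~\ref{lem:filtered} is $\theta$, and properness says that it is invertible.
\end{proof}

\begin{lemma}\label{lem:pointwise}
If $p_*$ is compact, then so is $p_*^{\I C}\colon\XX^{\I C}\to\BB^{\I C}$ for every $\BB$-category $\I C$.
\end{lemma}
\begin{proof}
Evaluation at level $0$ defines conservative algebraic morphisms $\BB^{\I C}\to\BB_{/\I C_0}$ and $\XX^{\I C}\to\XX_{/p^*\I C_0}$, both denoted $e^*$. By the formula for $p_*^{\I C}$, they carry the adjunction $p^*\dashv p_*^{\I C}$ to the adjunction $p^*\dashv p_{\I C_0*}$.

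Let $A\in\BB^{\I C}$, let $\I I$ be a filtered $(\BB^{\I C})_{/A}$-category, and let $F$ be an $\I I$-indexed diagram in $(\XX^{\I C})_{/p^*A}$. The map $\theta$ for these data is built from the adjunction, finite limits and realisations. Therefore $e^*\theta$ is the comparison map for $p_{A_0*}$ and the $e^*\I I$-indexed diagram $e^*F$. The $\BB_{/A_0}$-category $e^*\I I$ is filtered by Lemma~\ref{lem:filtered}. Hence $e^*\theta$ is invertible, and so is $\theta$.
\end{proof}

\subsection{Localisations via cell attachments}\label{sec:cells}
In this section $p_*$ is arbitrary. Fix a fully faithful geometric morphism $j_*\colon\ZZ\hookrightarrow\BB$, and let $S$ be the class of maps inverted by $j^*$. It is closed under colimits and finite limits in $\Fun(\Delta^1,\BB)$, and in particular under base change.

\begin{definition}
A functor $u\colon\I J\to\I I$ of $\BB$-categories is \emph{admissible} if $\I I$ and $\I J$ are filtered and $u_n\in S$ for all $n$. A \emph{reindexing map} in $\XX$ is a map equivalent to $|u^*F|\to|F|$ for some admissible $u$ and some $F\in\XX^{\I I}$.
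\end{definition}

Our goal is the following precise form of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:cells}
The projection $j'_*\colon\ZZ\times_\BB\XX\to\XX$ is fully faithful, and for every $X\in\XX$ the unit $X\to j'_*j'^*X$ is a transfinite composite of reindexing maps.
\end{theorem}

Let $S_\XX$ be the class of all base changes of the maps $p^*s$ with $s\in S$. We call an object of $\XX$ \emph{local} if it is $S_\XX$-local, and a map a \emph{local equivalence} if $\map(-,W)$ inverts it for all local $W$. The local objects will turn out to form the pullback.

\begin{observation}\label{obs:local}
A reindexing map is the realisation of the maps $F_n\times_{p^*\I I_n}p^*\I J_n\to F_n$, which lie in $S_\XX$. It is thus a local equivalence. For $\XX=\BB$, the same reasoning shows that reindexing maps lie in $S$.
\end{observation}

We first approximate the maps in $S$ by maps of finite spaces.

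\begin{lemma}\label{lem:approx}
For every $s\colon U\to V$ in $S$, there are an admissible functor $u\colon\I J\to\I I$ and a map $k\colon P\to Q$ in $\BB^{\I I}$ such that $|k|\simeq s$ and $|u^*k|$ is an equivalence.
\end{lemma}
\begin{proof}
Let $\FF\subset\Fun(\Delta^1,\Spc)$ be the full subcategory of maps between finite spaces. For any map of spaces $t$, the $\infty$-category $\FF_{/t}$ has finite colimits and is therefore filtered. The forgetful functor $\FF_{/t}\to\Fun(\Delta^1,\Spc)$ has colimit $t$, because $\FF$ contains the corepresentable objects and so is dense. We regard this functor as a map of left fibrations over $\FF_{/t}$ whose realisation is $t$. All of this is functorial in $t$.

Choose a left exact localisation $\ell\colon\PSh(\EE)\to\BB$. Given a map $t\colon T\to T'$ in $\BB$, view it as a map of presheaves, perform the above construction objectwise, and apply $\ell$. We obtain a $\BB$-category $\I I(t)$, which is filtered by Example~\ref{ex:filtered}, and a map $k(t)$ in $\BB^{\I I(t)}$ with $|k(t)|\simeq t$. A morphism $t'\to t$ of arrows induces a functor $\I I(t')\to\I I(t)$ along which $k(t)$ restricts to $k(t')$.

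An $n$-simplex of a slice of $\FF$ consists of a chain $r_0\to\dots\to r_n$ in $\FF$ and a morphism from $r_n$ to the given arrow. Writing $r_n\colon M\to N$, we find, naturally in $t$,
\[
\I I(t)_n\simeq\colim_{(r_0\to\dots\to r_n)\in\map(\Delta^n,\FF)}T^M\times_{T'^M}T'^N .
\]
As $M$ and $N$ are finite, this is a colimit of finite limits. Consequently, if $j^*$ inverts a morphism $t'\to t$, it also inverts $\I I(t')_n\to\I I(t)_n$.

Now take the morphism $(\id_U,s)\colon\id_U\to s$. It induces an admissible functor $u\colon\I I(\id_U)\to\I I(s)$. For $k=k(s)$ we have $|k|\simeq s$ and $|u^*k|\simeq\id_U$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:cell}
Every pushout of a map in $S_\XX$ is a reindexing map.
\end{lemma}
\begin{proof}
We omit $p^*$ and $\diag$ from the notation. Let $s\colon U\to V$ be in $S$, let $X\to V$ and $\varphi\colon X\times_VU\to Y$ be maps in $\XX$, and let $Y\to Y'$ be the pushout of $X\times_VU\to X$ along $\varphi$. Choose $u$ and $k\colon P\to Q$ as in Lemma~\ref{lem:approx}. The colimit cocones $P\to U$ and $Q\to V$ allow us to form the following pushout in $\XX^{\I I}$:
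\[\begin{tikzcd}
X\times_VP\arrow[r]\arrow[d,"X\times_Vk"'] & X\times_VU\arrow[r,"\varphi"] & Y\arrow[d]\\
X\times_VQ\arrow[rr] && F.
\end{tikzcd}\]
The two functors $|-|$ and $|u^*(-)|$ from $\XX^{\I I}$ to $\XX$ preserve pushouts. By Lemma~\ref{lem:filtered}, they also preserve finite limits and send constant diagrams to their values. The first sends $k$ to $s$, so it sends $Y\to F$ to $Y\to Y'$. The second inverts $k$, so it inverts $Y\to F$. Thus $Y\to Y'$ is the composite $Y\simeq|u^*F|\to|F|$.
\end{proof}

\begin{lemma}\label{lem:soa}
The local objects form an accessible localisation of $\XX$, and the reflection $X\to LX$ of each $X\in\XX$ is a transfinite composite of reindexing maps.
\end{lemma}
\begin{proof}
This is the small object argument. The class $S$ is closed under coproducts and under codiagonals $V\sqcup_UV\to V$. Since colimits in $\XX$ are universal and coproducts are disjoint, the same holds for $S_\XX$.

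We claim that there is a small set $\Sigma\subset S_\XX$ with the same local objects. The full subcategory $S\subset\Fun(\Delta^1,\BB)$ is presentable, being the pullback of $\ZZ\hookrightarrow\Fun(\Delta^1,\ZZ)$ along $j^*$~\cite[Proposition~5.5.3.13]{HTT}. So each $s\in S$ is a colimit of maps $s_i\colon U_i\to V_i$ from a fixed small subset $S_0\subset S$. The base change of $p^*s$ along $X\to p^*V$ is then the colimit of the base changes of the $p^*s_i$ to $X\times_{p^*V}p^*V_i$. Writing these objects as colimits of generators of $\XX$, we see that we can take for $\Sigma$ the base changes of $p^*S_0$ to generators. The first assertion follows~\cite[Proposition~5.5.4.15]{HTT}.

Enlarge $\Sigma$ so that it is closed under codiagonals, and choose a regular cardinal $\kappa$ such that the domains of its members are $\kappa$-compact. Set $X_0=X$ and take colimits at limit ordinals. Obtain $X_{\alpha+1}$ from $X_\alpha$ by attaching one copy of $\sigma$ for each $\sigma\colon G\to H$ in $\Sigma$ and each homotopy class of maps $G\to X_\alpha$. Then $X_\alpha\to X_{\alpha+1}$ is a pushout of a single map in $S_\XX$, so it is a reindexing map by Lemma~\ref{lem:cell}.

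By the choice of $\kappa$, the map $\map(\sigma,X_\kappa)$ is surjective on $\pi_0$ for every $\sigma\in\Sigma$. So are its iterated diagonals, which are induced by the iterated codiagonals of $\sigma$. It is therefore an equivalence by Whitehead's theorem. Hence $X_\kappa$ is local, and the local equivalence $X\to X_\kappa$ is the reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
By Lemma~\ref{lem:soa}, it remains to identify the full subcategory $\WW\subset\XX$ of local objects with the pullback.

We first show that $L\colon\XX\to\WW$ preserves finite limits. Let $\Lambda$ be a finite $\infty$-category and let $X\colon\Lambda\to\XX$ be a diagram. Regard $\XX'=\Fun(\Lambda,\XX)$ as an $\infty$-topos over $\BB$ by means of constant diagrams. Lemma~\ref{lem:soa} for $\XX'$ gives a transfinite composite of reindexing maps $X\to X'$ with $X'$ local.

For $a\in\Lambda$, the left adjoint $Y\mapsto\map_\Lambda(a,-)\times Y$ of evaluation at $a$ carries $S_\XX$ into $S_{\XX'}$. Thus $X'(a)$ is local. Evaluation also preserves reindexing maps, so $X'(a)\simeq LX(a)$ by Observation~\ref{obs:local}. Next, $\lim_\Lambda$ sends the reindexing map defined by $u$ and $F\in\Fun(\Lambda,\XX^{\I I})$ to the one defined by $u$ and $\lim_\Lambda F$, because $p^*\I I$ and $p^*\I J$ are filtered. It preserves transfinite composites as well. Hence $\lim_\Lambda X\to\lim_\Lambda LX$ is a local equivalence with local target, as required.

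It follows that $\WW$ is an $\infty$-topos and $L$ is an algebraic morphism. An algebraic morphism $h^*\colon\XX\to\YY$ factors through $L$ if and only if it inverts $S_\XX$, and the factorisation is then unique~\cite[Proposition~5.5.4.20]{HTT}. As $h^*$ preserves pullbacks, this happens if and only if $h^*p^*$ inverts $S$, that is, factors uniquely through $j^*$. This is the universal property of $\ZZ\times_\BB\XX$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}\label{sec:proof}
\begin{proposition}\label{prop:basechange}
If $p_*$ is compact, then its pullback square along any geometric morphism $f_*\colon\ZZ\to\BB$ is left adjointable.
\end{proposition}
\begin{proof}
Suppose first that $f_*=j_*$ is fully faithful. Since the counit of $j^*\dashv j_*$ is invertible, we have to show that $j^*p_*$ inverts each unit $X\to j'_*j'^*X$. The functor $j^*p_*$ preserves transfinite composites, so by Theorem~\ref{thm:cells} it suffices to show that it inverts reindexing maps. For an admissible $u\colon\I J\to\I I$ and $F\in\XX^{\I I}$, the equivalence~\eqref{eq:restriction} gives a commutative square
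\[\begin{tikzcd}
{|u^*p_*^{\I I}F|}\arrow[r]\arrow[d,"\theta"'] & {|p_*^{\I I}F|}\arrow[d,"\theta"]\\
{p_*|u^*F|}\arrow[r] & {p_*|F|}.
\end{tikzcd}\]
The vertical maps are equivalences by compactness. The top map is a reindexing map in $\BB$, so $j^*$ inverts it by Observation~\ref{obs:local}. Hence $j^*$ inverts the bottom map.

In general, use Theorem~\ref{thm:presheaves} to factor $f_*$ as $\ZZ\hookrightarrow\BB^{\I C}\to\BB$. The pullback square along the second map is left adjointable by~\eqref{eq:restriction}. The one along the first map is left adjointable by the case just treated, since $p_*^{\I C}$ is compact by Lemma~\ref{lem:pointwise}. As mates compose, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
One implication is Lemma~\ref{lem:easy}. Conversely, let $p_*$ be compact and consider a diagram~\eqref{eq:proper}. Factor $f_*$ through an embedding $\ZZ\hookrightarrow\BB^{\I C}$ and replace $p_*$ by $p_*^{\I C}$, which is compact by Lemma~\ref{lem:pointwise}. This leaves the left square unchanged, so we may assume that $f_*$ is fully faithful. Then $g_*$ is fully faithful too. The mate of the outer rectangle is the composite
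\[
f'^*f^*p_*\longrightarrow f'^*q_*g^*\longrightarrow q'_*g'^*g^*.
\]
The composite and the first map are invertible by Proposition~\ref{prop:basechange}, hence so is the second map. Since $g^*$ is essentially surjective, $f'^*q_*\to q'_*g'^*$ is invertible.
\end{proof}

We end with the absolute case.

\begin{corollary}
The global sections functor $\XX\to\Spc$ of an $\infty$-topos is proper exactly when it preserves filtered colimits.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:A}, we need only show that preservation of filtered colimits implies compactness. For a space $A$ we have $\Spc_{/A}\simeq\Fun(A,\Spc)$ and $\XX_{/p^*A}\simeq\Fun(A,\XX)$, so $\theta$ can be tested at the points of $A$. The fibres of a filtered $\Spc_{/A}$-category are filtered $\infty$-categories by Lemma~\ref{lem:filtered} and~\cite[Proposition~5.3.3.3]{HTT}, and the claim follows.
\end{proof}

\end{document}
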